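\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of Sendov's conjecture]
{A short proof of Sendov's conjecture for high and low degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a polynomial with all its zeros in the closed unit disk, and let $a$ be
a zero with $0<|a|<1$. D\'egot proved that $P'$ vanishes within distance $1$ of
$a$ once the degree of $P$ reaches a threshold $N$ depending on $|a|$. We give a
short self-contained proof of this theorem, with $N=2$. To a counterexample we
attach a number $Q$, and we show that $Q\le 2/e$ and $Q\ge 3/4$. The tools are the
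arithmetic--geometric mean inequality, Taylor's formula and one algebraic identity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following problem, posed by Sendov in 1958.

\begin{conjecture}
If a complex polynomial $P$ of degree $n\ge2$ has all its zeros in the closed unit
disk, then every zero $a$ of $P$ is within distance $1$ of a zero of $P'$.
\end{conjecture}

The early results include the cases $|a|=1$ \cite{Ru} and $n\le 8$ \cite{BX}.
D\'egot \cite{De} treated $0<|a|<1$ and $n\ge N(|a|)$, with tabulated values of
$N$ between $560$ and $15064$. Chalebgwa \cite{Ch} gave a formula for such a
threshold, and Tao \cite{T1} obtained one independent of $a$. In August 2026 Mazur
\cite{Ma} settled all degrees with computer assistance, and Tao \cite{T2}
streamlined the argument. Proofs without computer verification followed: one by
Zhang, which treats two ranges of $(n-1)(1-|a|^2)$ separately, one by An
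\cite{An}, and one by Borrego-Morell \cite{BM}. Our account of \cite{Ma,T2} and of
this proof of Zhang follows \cite{An,BM,Zh}.

We prove D\'egot's theorem with $N=2$, and hence the whole conjecture. The result
is known, and the contribution is the brevity of the proof. As in \cite{De}, we
estimate one quantity attached to a counterexample from above and from below. The
upper estimate comes from $P'(1/a)$, and the lower one from $|P(0)|\le a$.

The framework belongs to Mazur and Tao. From them we take the reciprocals $q_j$,
the parameter $\beta$, the comparison of the point $1/a$ with the origin, and the
idea of integrating a differential identity for the product $F$ below. Reflection
in the unit circle and the logarithmic derivative at an exterior point already
occur in \cite{De}, and product inequalities like \eqref{eq:polar} are familiar
from the work on low degrees, see \cite{BX}. The closest precursor of our lower
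estimate is Zhang's centered interpolation \cite[Section 5]{Zh}. It brings in the
variance of the $q_j$, and leads to a stronger theorem whose proof in \cite{Zh}
requires a computer for $6\le n\le10^6$. Convexity of powers along chords is used
in \cite{An}.

What we add are the three lemmas of Section \ref{sec:lemmas}, which reduce both
estimates to the same quantity. The elementary proof in \cite{BM} uses the centroid
identity, a formula for $P'(0)$, a product defect inequality, a comparison for
$\sinh u/u$, and an integral estimate with separate cases for the parity of $n$ and
the position of $a$. None of these is needed here. One computation covers every
$0<a<1$ and $n\ge5$, and the degrees $n\le4$ take two lines.

\section{Background}

We use the arithmetic--geometric mean inequality in two forms. For
$w_1,\dots,w_r\in\mathbb C$, and for real $x,y\ge0$ and $h>1$,
\begin{align}
 |w_1\cdots w_r|&\le\Big(\frac{|w_1|^2+\dots+|w_r|^2}{r}\Big)^{r/2},
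 \label{eq:am1}\\
 x\,y^{h-1}&\le\Big(\frac{x+(h-1)y}{h}\Big)^{h}.\label{eq:am2}
\end{align}

\begin{proposition}\label{prop:disk}
If $0<a<1$ and $|z|\le1$, then
\[
 |1-az|\ge|a-z|\qquad\text{and}\qquad \Re\frac1{1-az}\ge\frac1{1+a}.
\]
\end{proposition}

\begin{proof}
We have $|1-az|^2-|a-z|^2=(1-a^2)(1-|z|^2)$ and
\[
 2\Re\frac1{1-az}=1+\frac{1-|az|^2}{|1-az|^2}\ge1+\frac{1-a^2}{(1+a)^2}
 =\frac2{1+a}.\qedhere
\]
\end{proof}

\section{Notations}\label{sec:not}

Let $0<a<1$ and $m=n-1\ge1$. Suppose, for a contradiction, that
\[
 P(z)=(z-a)\prod_{j=1}^m(z-z_j),\qquad P'(z)=n\prod_{j=1}^m(z-\zeta_j),
\]
with $|z_j|\le1$ and $|a-\zeta_j|\ge1$ for every $j$. In particular
$|P(0)|\le a$ and $|P'(a)|\ge n$. Put $h=m/2$, $\eps=1-a^2$ and
\[
 q_j=\frac1{a-\zeta_j},\qquad \beta_j=1+a^2-2a\Re q_j .
\]
Then $|q_j|\le1$ and $\beta_j>0$. Expanding the squares and using $|q_j|^2\le1$,
we find, for real $s$,
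\begin{align}
 |q_j-a|^2&\le\beta_j,\label{eq:b1}\\
 |a+\eps q_j|^2&\le1+\eps(1-\beta_j),\label{eq:b2}\\
 |1-asq_j|^2&\le(1-s)(1-a^2s)+s\beta_j.\label{eq:b3}
\end{align}
Let $\mu$ be the mean of the $q_j$, and $\beta$ the mean of the $\beta_j$. The
quantity to be estimated is
\[
 Q=\frac{3+(m-1)a^2}{\eps}\,\beta^h .
\]
Finally, set
\[
 F(t)=\frac{P'(a-t)}{P'(a)}=\prod_{j=1}^m(1-tq_j).
\]
We write $F_j$ for this product with the $j$th factor omitted, and $F_{ij}$ for
the product with the $i$th and $j$th factors omitted.

\section{Lemmas}\label{sec:lemmas}

The three lemmas below are proved in Section \ref{sec:proofs}. The first serves
for the upper estimate, and the other two for the lower estimate.

\begin{lemma}\label{lem:taylor}
If $m\ge4$, $\beta<1$ and $1+h\eps\le\big(1+\eps(1-\beta)\big)^h$, then
\[
 \beta^h\le\frac{\eps}{e\,\big(3+(h-2)a^2\big)} .
\]
\end{lemma}

\begin{lemma}\label{lem:identity}
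We have
\[
 \frac{d}{dt}\big[(1-\mu t)F(t)\big]+n\mu F(t)
 =-\frac tm\sum_{i<j}(q_i-q_j)^2F_{ij}(t).
\]
\end{lemma}

\begin{lemma}\label{lem:pair}
If $m\ge4$ and $i<j$, then
\[
 |q_i-q_j|^2\int_0^a t\,|F_{ij}(t)|\,dt\le\frac{|q_i-q_j|^2}{2m}+\frac43\,a^2\beta^h .
\]
\end{lemma}

\section{Upper Estimation of $Q$}

\begin{theorem}\label{thm:upper}
We have $m\ge4$ and $Q\le 2/e$.
\end{theorem}

\begin{proof}
Computing $a^mP'(1/a)$ from the factorizations of $P'$ and of $P$ gives
\[
 n\prod_{j=1}^m(1-a\zeta_j)
 =\Big(1+\sum_{j=1}^m\frac{1-a^2}{1-az_j}\Big)\prod_{j=1}^m(1-az_j).
\]
By Proposition \ref{prop:disk}, the bracket has real part at least $1+m(1-a)$,
and the last product has modulus at least $\prod_j|a-z_j|=|P'(a)|$. Divide by
$|P'(a)|=n\prod_j|a-\zeta_j|$. Since $(1-a\zeta_j)/(a-\zeta_j)=a+\eps q_j$, we get
\begin{equation}\label{eq:polar}
 \prod_{j=1}^m|a+\eps q_j|\ge1+m(1-a).
\end{equation}

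Each factor is at most $1+y$, where $y=a(1-a)<1-a$. For $m\le3$ this contradicts
\eqref{eq:polar}, because then
\[
 (1+y)^m\le1+m(y+y^2+\cdots)=1+\frac{my}{1-y}<1+m(1-a).
\]
So $m\ge4$. As $m(1-a)\ge h\eps$, it follows from \eqref{eq:polar},
\eqref{eq:am1} and \eqref{eq:b2} that
\begin{equation}\label{eq:scalar}
 1+h\eps\le\big(1+\eps(1-\beta)\big)^h ,
\end{equation}
and in particular $\beta<1$. Lemma \ref{lem:taylor} now gives the result, since
$3+(m-1)a^2\le2\big(3+(h-2)a^2\big)$.
\end{proof}

\section{Lower Estimation of $Q$}

\begin{theorem}\label{thm:lower}
If $m\ge4$, then $Q\ge3/4$.
\end{theorem}

\begin{proof}
Integrate the identity of Lemma \ref{lem:identity} over $[0,a]$. Since $F(0)=1$ and
$\int_0^aF(t)\,dt=-P(0)/P'(a)$, we obtain
\[
 1=-n\mu\frac{P(0)}{P'(a)}+(1-a\mu)F(a)
 +\frac1m\sum_{i<j}(q_i-q_j)^2\int_0^a tF_{ij}(t)\,dt .
\]
The first term has modulus at most $a|\mu|\le(a^2+|\mu|^2)/2$. The second has
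modulus at most $2\beta^h$, by \eqref{eq:am1} and \eqref{eq:b3} with $s=1$. For
the third we apply Lemma \ref{lem:pair} to each of the $m(m-1)/2$ pairs, and use
\[
 \sum_{i<j}|q_i-q_j|^2=m\sum_{j=1}^m|q_j|^2-m^2|\mu|^2\le m^2(1-|\mu|^2).
\]
Altogether,
\[
 1\le\frac{a^2+|\mu|^2}2+2\beta^h+\frac{1-|\mu|^2}2+\frac23(m-1)a^2\beta^h
 =1-\frac\eps2+\frac23\,\eps Q.\qedhere
\]
\end{proof}

\section{Main Result and Conclusion}

\begin{theorem}\label{thm:main}
Let $P$ be a polynomial of degree $n\ge2$ with all its zeros in the closed unit
disk, and let $a$ be one of them. Then $P'$ has a zero $\zeta$ with
$|\zeta-a|\le1$. If $|a|<1$, one can require $|\zeta-a|<1$.
\end{theorem}

\begin{proof}
Suppose that $0<|a|<1$ and that the strict assertion fails. After a rotation and
a normalization, $P$ is as in Section \ref{sec:not}. Theorems \ref{thm:upper} and
\ref{thm:lower} give $3/4\le Q\le2/e$. This is false, because
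$e>1+1+\frac12+\frac16=\frac83$.

If $a=0$, then $n\prod_j|\zeta_j|=\prod_j|z_j|\le1$, so some $|\zeta_j|<1$. If
$|a|=1$, apply the first case to the zero $\rho a$ of $P(z/\rho)$, where
$0<\rho<1$. This gives $\min_j|a-\zeta_j|<1/\rho$, and we let $\rho\to1$.
\end{proof}

\begin{remark}
If one wants only some threshold $N(a)$, Lemma \ref{lem:taylor} can be omitted.
Using $1+x\le e^x$ twice, \eqref{eq:scalar} gives
$\beta^h\le e^{-h(1-\beta)}\le(1+h\eps)^{-1/\eps}$. As $1/\eps>1$, this bound is
$o(1/m)$ for fixed $a$, which contradicts Theorem \ref{thm:lower} for large $m$.
\end{remark}

\medskip
\noindent{\bf Conclusion.}
D\'egot's theorem holds with $N=2$ for every $a$. The two estimates leave a margin,
$3/4-2/e$, that depends on neither $a$ nor $n$. This is why zeros near the origin
or near the unit circle need no separate analysis.

\section{Proofs of lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
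Put $\gamma=1-\beta\in(0,1)$. By the hypothesis and Taylor's formula,
\[
 h\eps\beta\le(1+\eps\gamma)^h-1-h\eps\gamma
 =h(h-1)\eps^2\int_0^\gamma(\gamma-u)(1+\eps u)^{h-2}\,du .
\]
For $0\le u\le\gamma$ we have $1+\eps u\le e^{\eps u}\le(1-u)^{-\eps}$ and, by
\eqref{eq:am2},
\[
 (h-1)(\gamma-u)\,\beta^{h-1}\le\Big(1-\frac1h\Big)^h(1-u)^h\le\frac{(1-u)^h}{e}.
\]
Multiply the first display by $\beta^{h-1}/(h\eps)$ and insert these two bounds.
Since $h\ge2$, we obtain
\[
 \beta^h\le\frac\eps e\int_0^1(1-u)^{h-\eps(h-2)}\,du
 =\frac{\eps}{e\,\big(3+(h-2)a^2\big)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Since $F=(1-tq_j)F_j$ for each $j$ and $F'=-\sum_jq_jF_j$, the left-hand side equals
\[
 m\mu F+(1-\mu t)F'=\sum_{j=1}^m(\mu-q_j)F_j
 =\frac1m\sum_{i<j}(q_i-q_j)(F_j-F_i).
\]
It remains to note that $F_j-F_i=-t(q_i-q_j)F_{ij}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
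Let $b$ be the mean of the $m-2$ numbers $\beta_k$ with $k\ne i,j$. As $h-1\ge1$,
the function $x\mapsto x^{h-1}$ is convex on $[0,\infty)$. Hence \eqref{eq:am1} and
\eqref{eq:b3} give, for $0\le s\le1$,
\[
 |F_{ij}(as)|\le\big((1-s)(1-a^2s)+sb\big)^{h-1}
 \le(1-s)(1-a^2s)^{h-1}+s\,b^{h-1}.
\]
Substituting $t=as$ and using $s(1-s)\le1/4$, we get
\[
 \int_0^at\,|F_{ij}(t)|\,dt
 \le\frac{a^2}4\int_0^1(1-a^2s)^{h-1}\,ds+\frac{a^2}3\,b^{h-1}
 \le\frac1{2m}+\frac{a^2}3\,b^{h-1}.
\]
Finally, \eqref{eq:b1} gives $|q_i-q_j|^2\le2(\beta_i+\beta_j)$. Since
$\frac12(\beta_i+\beta_j)+(h-1)b=h\beta$, inequality \eqref{eq:am2} yields
\[
 |q_i-q_j|^2\,b^{h-1}\le4\cdot\frac{\beta_i+\beta_j}2\,b^{h-1}\le4\beta^h .
\]
The last two displays prove the lemma.
\end{proof}

\end{document}
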